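\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An Agmon--Allegretto--Piepenbrink principle for systems\\ and higher order operators with singular potential}
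\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one of its forms, the Agmon--Allegretto--Piepenbrink principle says that a scalar Schr\"odinger form is nonnegative precisely when integration by parts turns it into a sum of squares. Jaye, Maz'ya and Verbitsky proved this for all distributional potentials. The theory rests on positive solutions, which are unavailable for systems and for operators of higher order.

We prove the principle in every order, in every dimension and for any number of unknowns, up to a universal constant. If $V$ is a symmetric $m\times m$ matrix of distributions on an open subset of $\R^N$ and $(-\Delta)^k+V$ is nonnegative, then $(-\Delta)^k+V/C$ has a ground state type factorisation, where $C$ depends only on $N,k,m$. No regularity, sign condition or upper bound is imposed on $V$. One can take $C=1$ if and only if $N=1$ or $k=m=1$. For second order systems in dimension $N\geq2$ the best constant is $2$.
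\end{abstract}

\section{Introduction}\label{s1}
\subsection{A short account of earlier work}

Since Legendre and Jacobi, the usual way to show that a second variation is nonnegative has been to integrate by parts and complete squares. In one independent variable the method is complete: it applies to all positive forms with regular coefficients, whatever the order and the number of unknowns (see \cite{Co}).

In several variables, completeness is known for the scalar operator $-\Delta+V$. The Agmon--Allegretto--Piepenbrink (AAP) principle \cite{Ag,Al,Pi} states, for sufficiently regular $V$, that this operator is nonnegative if and only if it has a positive supersolution $\Phi$. With $F=\nabla\Phi/\Phi$ and $\mu=(-\Delta\Phi+V\Phi)/\Phi$ one then has the ground state representation
\begin{equation}\label{gsr}
\int |\nabla u|^2+Vu^2=\int|\nabla u-Fu|^2+\int u^2\,d\mu .
\end{equation}
This identity is a basic tool of criticality theory \cite{Mu,PT}. Lucia and Prashanth \cite{LP} extended that theory to a large class of locally integrable potentials for which Harnack's inequality fails; see also \cite{BOP}. For singular potentials the existence of $\Phi$ is delicate, but \eqref{gsr} always survives, by a theorem of Jaye, Maz'ya and Verbitsky \cite{JMV} (recalled in \cite[\S2]{LP}):

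\medskip
{\it For a real distribution $V$ on $\Omega$, the operator $-\Delta+V$ is nonnegative if and only if $V\geq{\rm div}\,F+|F|^2$ for some $F\in L^2_{loc}(\Omega;\R^N)$.}
\medskip

These results depend on the fact that $u$ and $|u|$ have the same energy. That is false for systems and for operators of higher order. Factorisations and Riccati inequalities are still widely used to prove inequalities of Rellich type \cite{GL,HY,Ka,RS}, but as sufficient conditions. The same holds for the pointwise lower bounds for variational problems studied in \cite{CBFG,FT,KR}. These are known to be sharp for certain convex, scalar or one-dimensional problems, and not to be sharp for some non-quadratic vectorial ones. When $N\geq 2$, we know of no earlier result which produces a factorisation from nonnegativity alone, for general potentials, outside the scalar second order case. Our purpose is to prove one.

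Let $N,k,m\geq1$, let $\Omega\subset\R^N$ be open, and let $V\in{\mathcal D}'(\Omega;\Sym_m)$ be a symmetric matrix of real distributions. For $u\in C_c^\infty(\Omega;\R^m)$ put
$$
D^ku=\big(\sqrt{k!/\alpha!}\;\partial^\alpha u\big)_{|\alpha|=k},\qquad \cJ u=(\partial^\alpha u)_{|\alpha|<k},\qquad \hJ u=(\cJ u,D^ku).
$$
The quadratic form of $(-\Delta)^k+V$ is
$$
Q_V(u)=\int_\Omega|D^ku|^2+\langle V,uu^T\rangle,\qquad\text{where }\ \langle V,\rho\rangle=\sum_{a,b}\langle V_{ab},\rho_{ab}\rangle .
$$
As in \cite{LP}, ``$Q_V\succeq0$ in $\Omega$'' means that $Q_V(u)\geq0$ for all such $u$. Hermitian potentials are covered by doubling $m$. A symmetric matrix of Radon measures is called nonnegative if its values are positive semidefinite.

\begin{definition}\label{def:fact}
The operator $(-\Delta)^k+V$ is
\begin{enumerate}
\item[{\bf (i)}] {\em factorisable} in $\Omega$ if there are a matrix function $F\in L^2_{loc}(\Omega)$ and a nonnegative matrix of measures $\mu$ such that
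\begin{equation}\label{fact}
Q_V(u)=\int_\Omega|D^ku-F\cJ u|^2+\int_\Omega \cJ u\cdot d\mu\,\cJ u,\qquad\forall u\in C_c^\infty(\Omega;\R^m);
\end{equation}
\item[{\bf (ii)}] a {\em sum of squares} in $\Omega$ if there is a nonnegative matrix of measures $M$ such that $Q_V(u)=\int_\Omega\hJ u\cdot dM\,\hJ u$ for all such $u$.
\end{enumerate}
\end{definition}

Clearly (i) implies (ii), and (ii) implies $Q_V\succeq0$. For $k=m=1$, \eqref{fact} is \eqref{gsr}. In general it is a local condition: comparing coefficients turns it into a finite system of differential equations of Riccati type for $F$ and $\mu$. Our main result is the converse implication.

\begin{theorem}[AAP principle in any order]\label{main}
There is a constant $C_*=C_*(N,k,m)$ with the following property. If $\Omega\subset\R^N$ is open, $V\in{\mathcal D}'(\Omega;\Sym_m)$ and $Q_V\succeq0$ in $\Omega$, then $(-\Delta)^k+V/C_*$ is factorisable in $\Omega$.

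One can take $C_*=2$ if $k=1$, and $C_*=1$ if $N=1$ or $k=m=1$.
\end{theorem}

Thus every inequality of Hardy--Rellich type between $\int|D^ku|^2$ and a potential term can be proved by completing squares, with the loss of a fixed factor. The potential may change sign, and nonnegativity may be due to cancellation between its positive and negative parts. Outside the two classical cases, a loss does occur.

\begin{theorem}\label{sharp}
Let $N\geq2$ and let $\Omega\subset\R^N$ be open and nonempty. Assume that either
\begin{enumerate}
\item[{\rm\bf (i)}] $k=1$, $m\geq2$ and $t>\frac12$, or
\item[{\rm\bf (ii)}] $k\geq2$, $m\geq1$ and $t=1$.
\end{enumerate}
Then there is a bounded smooth $V$ such that $Q_V\succeq0$ in $\R^N$, but $(-\Delta)^k+tV$ is not a sum of squares in $\Omega$.
\end{theorem}

Theorem \ref{main} is specific to potentials: for a first order perturbation no constant works (example \ref{ex:first}). We do not determine the best $C_*$ when $k,N\geq2$.

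\medskip
{\bf Notations:}
\begin{enumerate}
\item[(i)] $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|$ is the operator norm.
\item[(ii)] $n=m\binom{N+k-1}{N}\geq m$ is the number of components of $\cJ u$, and $e_i$ is the $i$-th unit multi-index.
\item[(iii)] Balls are closed. $\cM$ is the uncentred Hardy--Littlewood maximal operator.
\item[(iv)] Unless otherwise stated, $C,C_0,C_1,\dots$ depend only on $N,k,m$.
\end{enumerate}

\subsection{Plan of the paper}

\S\ref{s2} collects standard tools. In \S\ref{s3} we introduce Gram fields. These are matrix functions which obey the same differential identities as the Gram matrix of the derivatives of a map. By duality, an operator is factorisable if its energy is nonnegative on positive Gram fields. Such a field comes from a map along each line, but in general not on an open set. So the problem is to find a true map $v$ with the same zero order part $v^Tv$ and comparable energy.

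A Gram field determines a Taylor polynomial at each point, up to a rotation. Matching these polynomials from each dyadic scale to the next would cost the whole energy once per scale. In \S\ref{s4} we therefore classify balls by the singular values of their polynomials, and show that the exceptional balls form a sparse family. In \S\ref{s5} we construct $v$ so that only the exceptional balls carry a cost. The pieces are joined by a partition of unity whose members are mutually orthogonal vectors; this preserves $v^Tv$.

Theorem \ref{main} and some consequences are proved in \S\ref{s6}. \S\ref{s7} contains the examples which prove theorem \ref{sharp}.

Several ingredients are borrowed. The duality step is in the spirit of \cite{CBFG,FT}. The use of a stopping time decomposition to write a function as a sum of squares goes back to Fefferman and Phong \cite{FP}. Other sources are credited where they are used.

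\section{Some preliminaries}\label{s2}

For a function $X$ which is smooth near $x$, with values in a Euclidean space, and for $\ell>0$, set
$$
|X|_{x,\ell}=\sum_{|\alpha|\leq k}\frac{\ell^{|\alpha|}}{\alpha!}|\partial^\alpha X(x)| .
$$

\begin{lemma}\label{jets}
\begin{enumerate}
\item[{\rm\bf (i)}] $|XY|_{x,\ell}\leq|X|_{x,\ell}|Y|_{x,\ell}$ for matrix functions, and $|X|_{x,\ell'}\leq|X|_{x,\ell}\leq(\ell/\ell')^k|X|_{x,\ell'}$ if $\ell'\leq\ell$.
\item[{\rm\bf (ii)}] Let $\Psi$ be smooth near a compact set $S$. If $X(x),Y(x)\in S$ and $|X|_{x,\ell},|Y|_{x,\ell}\leq b$, then $|\Psi(X)|_{x,\ell}\leq c$ and $|\Psi(X)-\Psi(Y)|_{x,\ell}\leq c|X-Y|_{x,\ell}$, where $c=c(\Psi,S,b,N,k)$.
\item[{\rm\bf (iii)}] If $X$ is a polynomial of degree at most $mk$ and $B$ is a ball of radius $R$, then $\max_B|\partial^\alpha X|\leq CR^{-|\alpha|}\max_B|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling we may take $\ell=R=1$. Part (i) follows from the Leibniz rule and the definition. In (ii), the $k$-jet of $\Psi(X)$ is a smooth function of the $k$-jet of $X$, hence bounded and Lipschitz on compact sets. Part (iii) is the equivalence of norms in finite dimension.
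\end{proof}

\begin{lemma}\label{weight}
Let $0\leq g\in C_c(\R^N)$, $g\not\equiv0$, and $w=(\cM(g^{3/2}))^{2/3}$. Then $w$ is positive and continuous, $\cM g\leq w$, and $\|w\|_{L^2}\leq C\|g\|_{L^2}$. For any balls $D\subset B$,
\begin{equation}\label{A1}
w\leq C\,\frac{|B|}{|D|}\,\min_Bw\quad\text{on a subset of $D$ of measure at least }\tfrac12|D| .
\end{equation}
\end{lemma}
\begin{proof}
The first assertions follow from the uniform continuity of $g$, H\"older's inequality and the boundedness of $\cM$ on $L^{4/3}$. By the theorem of Coifman and Rochberg \cite{CR}, a power less than one of a maximal function is an $A_1$ weight, that is, $\int_Bw\leq C|B|\min_Bw$. Chebyshev's inequality gives \eqref{A1}.
\end{proof}

For $X\in\R^{n\times m}$ let $\sigma_1(X)\geq\dots\geq\sigma_m(X)$ be its singular values and $\Lambda^aX$ its $a$-th exterior power, with $\Lambda^0X=1$. The columns of $\Lambda^aX$ are the wedge products of $a$ columns of $X$. We recall that
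\begin{equation}\label{sv}
\|\Lambda^aX\|=\sigma_1(X)\cdots\sigma_a(X),\qquad|\sigma_a(X)-\sigma_a(Y)|\leq|X-Y| .
\end{equation}
For matrix functions, expanding the wedge products gives
\begin{equation}\label{wedge}
|\Lambda^aY-\Lambda^aX|_{x,\ell}\leq C\sum_{i=1}^a|\Lambda^{a-i}X|_{x,\ell}\,|Y-X|_{x,\ell}^i .
\end{equation}

\section{Gram fields}\label{s3}

\subsection{Gram fields and factorisation}

\begin{definition}
A {\em Gram field} is a smooth symmetric matrix function $G=(G_{\alpha,\beta})_{|\alpha|,|\beta|\leq k}$ on $\R^N$, with $m\times m$ blocks $G_{\alpha,\beta}$, such that
\begin{equation}\label{leib}
\partial_iG_{\alpha,\beta}=G_{\alpha+e_i,\beta}+G_{\alpha,\beta+e_i}\qquad\text{for }|\alpha|,|\beta|<k,\quad 1\leq i\leq N .
\end{equation}
It is {\em positive} if $G(x)$ is positive semidefinite for every $x$. We write
$$
\rho_G=G_{0,0},\qquad\tau_G=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\tr G_{\alpha,\alpha},\qquad\Gamma=(G_{\alpha,\beta})_{|\alpha|,|\beta|<k}\in\Sym_n .
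$$
\end{definition}

Each smooth $u:\R^N\to\R^m$ gives a positive Gram field $G[u]_{\alpha,\beta}=\partial^\alpha u\,(\partial^\beta u)^T$, with $\rho=uu^T$ and $\tau=|D^ku|^2$. We denote by $G^0$ the sum of the $G[u]$ over a basis of the $\R^m$-valued polynomials of degree less than $k$. Then $\tau_{G^0}=0$, and the block $\Gamma$ of $G^0$ is everywhere definite.

\begin{proposition}\label{dual}
Suppose that
$$
{\mathcal E}_V(G):=\int\tau_G+\langle V,\rho_G\rangle\geq0
$$
for every positive Gram field $G$ with compact support in $\Omega$. Then $(-\Delta)^k+V$ is factorisable in $\Omega$. If $k=1$, then $F=(F_1,\dots,F_N)$ can be chosen with symmetric blocks $F_i$.
\end{proposition}
\begin{proof}
Multiply the rows and columns of order $|\alpha|=k$ by $\sqrt{k!/\alpha!}$. Then $G[u]=\hJ u\,(\hJ u)^T$, and $\tau_G$ is the trace of the top block $|\alpha|=|\beta|=k$.

Let ${\mathcal X}$ be the space of continuous symmetric matrix functions of this size with compact support in $\Omega$, ordered pointwise, and let ${\mathcal G}\subset{\mathcal X}$ be the subspace of Gram fields. If $\zeta\in C_c^\infty(\Omega)$ equals $1$ near a compact set, the sum of the $G[\zeta u]$ over a basis of the polynomials of degree at most $k$ is positive, and is definite on that set. So every element of ${\mathcal X}$ is dominated by an element of ${\mathcal G}$. By the extension theorem of M.~Riesz, the positive functional ${\mathcal E}_V$ on ${\mathcal G}$ extends to a positive functional on ${\mathcal X}$. Hence there is a nonnegative matrix of measures $M$ with
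$$
{\mathcal E}_V(G)=\int\tr(G\,dM),\qquad\forall G\in{\mathcal G}.
$$
The top block does not occur in \eqref{leib}, so it can be chosen freely with all other blocks zero. It follows that
$$
M=\begin{pmatrix}M_0&M_1^T\\ M_1&I\,dx\end{pmatrix}.
$$
Since $M$ is nonnegative, $M_1$ vanishes on Lebesgue null sets; write $M_1=-F\,dx$. The absolutely continuous and singular parts of $M$ are both nonnegative. Taking a Schur complement, we see that the density of $M_0$ dominates $F^TF$. Thus $F\in L^2_{loc}(\Omega)$ and $\mu=M_0-F^TF\,dx$ is nonnegative. The choice $G=G[u]$ gives \eqref{fact}.

If $k=1$, take $G_{0,e_i}=G_{e_i,0}^T$ antisymmetric and all other blocks zero. This is a Gram field with ${\mathcal E}_V(G)=0$, so $F_i$ is symmetric.
\end{proof}

\subsection{The polynomials of a positive Gram field}

The next lemma is a version for jets of Uhlmann's parallel transport \cite{Uh}.

\begin{lemma}\label{transport}
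Let $G$ be a positive Gram field with $\Gamma$ definite, and let $\gamma(t)=y+t\nu$, $|\nu|=1$. There are smooth functions $A_\alpha:\R\to\R^{n\times m}$, $|\alpha|\leq k$, such that
$$
A_\alpha'=\sum_i\nu_iA_{\alpha+e_i}\quad\text{and}\quad A_\alpha^TA_\beta=G_{\alpha,\beta}(\gamma)\quad(|\alpha|,|\beta|<k),\qquad\sum_{|\beta|=k}\frac{k!}{\beta!}|A_\beta|^2\leq\tau_G(\gamma).
$$
\end{lemma}
\begin{proof}
All fields are evaluated along $\gamma$. For $|\beta|\leq k$ let $Y_\beta\in\R^{n\times m}$ be the block column $(G_{\alpha,\beta})_{|\alpha|<k}$. Let $X$ be the $n\times n$ matrix with block columns $\sum_i\nu_i\Gamma^{-1}Y_{\beta+e_i}$, $|\beta|<k$. By \eqref{leib}, $\Gamma'=\Gamma X+X^T\Gamma$. Solve $A'=AX$ with $A(0)=\Gamma(y)^{1/2}$. Then $A^TA$ solves the same linear initial value problem as $\Gamma$, so $A^TA=\Gamma$.

Put $A_\beta=A\Gamma^{-1}Y_\beta$. For $|\beta|<k$ these are the block columns of $A$, which gives the two identities. For $|\beta|=k$, positivity of $G$ gives $A_\beta^TA_\beta=Y_\beta^T\Gamma^{-1}Y_\beta\leq G_{\beta,\beta}$.
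\end{proof}

Given a positive Gram field and $y\in\R^N$, let $(\Gamma(y)^{1/2})_\alpha$ be the block columns of $\Gamma(y)^{1/2}$. Define the $\R^{n\times m}$-valued polynomial
$$
P_y(x)=\sum_{|\alpha|<k}(\Gamma(y)^{1/2})_\alpha\,\frac{(x-y)^\alpha}{\alpha!}.
$$
Then $P_y=0$ if $y\notin\supp G$, and
\begin{equation}\label{PtP}
P_y(x)^TP_y(x)=\sum_{|\alpha|,|\beta|<k}G_{\alpha,\beta}(y)\frac{(x-y)^{\alpha+\beta}}{\alpha!\,\beta!}.
\end{equation}
Up to rotations, these polynomials satisfy the usual pointwise inequality for Sobolev functions (compare \cite{Ha}).

\begin{proposition}\label{whitney}
Let $G$ be a positive Gram field with compact support, and $g=\sqrt{\tau_G}$. If $y,z$ lie in a ball $B$ of radius $R$, there is $U\in O(n)$ such that
$$
\max_B|P_y-UP_z|\leq CR^k\big(\cM g(y)+\cM g(z)\big).
$$
\end{proposition}
\begin{proof}
The function $d(y,z)=\min_{U\in O(n)}\max_B|P_y-UP_z|$ is a pseudometric on $B$. We first show that
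\begin{equation}\label{segment}
d(y,z)\leq CR^{k-1}\int_{[y,z]}g\,ds .
\end{equation}
Replacing $G$ by $G+\ep G^0$ and letting $\ep\to0$, we may assume here that $\Gamma$ is definite. Apply lemma \ref{transport} to the line through $y$ and $z$, and let $\Pi_t(x)=\sum_{|\alpha|<k}A_\alpha(t)(x-\gamma(t))^\alpha/\alpha!$. By the polar decomposition, $\Pi_t=U_tP_{\gamma(t)}$ with $U_t\in O(n)$. The derivative telescopes:
$$
\frac{d}{dt}\Pi_t(x)=\sum_{|\alpha|=k-1}\sum_i\nu_iA_{\alpha+e_i}(t)\frac{(x-\gamma(t))^\alpha}{\alpha!}.
$$
Its norm is at most $CR^{k-1}g(\gamma(t))$ when $x,\gamma(t)\in B$. This proves \eqref{segment}. Polar coordinates around $y$ now give
$$
\frac1{|B|}\int_Bd(y,x)\,dx\leq CR^{k-1}\int_{|x-y|\leq2R}\frac{g(x)}{|x-y|^{N-1}}\,dx\leq CR^k\cM g(y).
$$
Average the inequality $d(y,z)\leq d(y,x)+d(z,x)$ over $x\in B$.
\end{proof}

\section{Classification of balls: regular and exceptional nodes}\label{s4}

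In this section $G$ is a positive Gram field supported in the unit ball, $g=\sqrt{\tau_G}\not\equiv0$, and $w$ is the weight of lemma \ref{weight}.

\subsection{Definitions and first properties}

By lemma \ref{jets}(iii) we can fix $L=L(N,k,m)\geq3$ such that every polynomial $X$ of degree at most $mk$ satisfies
\begin{equation}\label{L}
\max_{|x|\leq1}|X(x)-X(0)|\leq2^{-m-1}\max_{|x|\leq L}|X(x)| .
\end{equation}
A {\em node} of level $j\geq0$ is a pair $q=(j,c_q)$ with $c_q\in2^{-j}N^{-1}\Z^N$. We put $\ell_q=2^{-j}$, and let $B_q$ and $B_q^*$ be the balls with centre $c_q$ and radii $\ell_q$ and $L\ell_q$. At each level the balls $B_q^*$ have bounded overlap. Since $L\geq3$,
$$
\ell_p<\ell_q\ \text{ and }\ B_p\cap B_q\neq\emptyset\quad\Longrightarrow\quad B_p^*\subset B_q^* .
$$
If moreover $\ell_p=\ell_q/2$, we call $p$ a {\em child} of $q$.

For each node choose a minimum point $y_q$ of $w$ on $B_q^*$. Let $P_q=P_{y_q}$, and let $w_q$ be the largest integer power of $2$ not exceeding $w(y_q)$. Thus $w_q\leq w$ on $B_q^*$.

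Suppose $B_p^*\subset B_q^*$. By \eqref{A1},
\begin{equation}\label{wmono}
w_q\leq w_p\leq C(\ell_q/\ell_p)^Nw_q .
\end{equation}
By proposition \ref{whitney} and lemma \ref{jets}(iii) we can fix $U_{qp}\in O(n)$, with $U_{qq}=I$, such that
\begin{equation}\label{U}
|P_q-U_{qp}P_p|_{x,\ell_q}\leq C_0\,\ell_q^kw_p,\qquad\forall x\in B_q^* .
\end{equation}
In particular, by \eqref{sv},
\begin{equation}\label{weyl}
|\sigma_a(P_q)-\sigma_a(P_p)|\leq C_0\,\ell_q^kw_p\quad\text{on }B_q^* .
\end{equation}

Let $\kappa>C_0$ be a parameter. In this section the constants $C,C_1,C_2$ do not depend on $\kappa$.

\begin{definition}
Put $s_a(q)=\max_{B_q^*}\sigma_a(P_q)$ and $\pi_a(q)=s_1(q)\cdots s_a(q)$, with $\pi_0(q)=1$.
\begin{enumerate}
\item[{\bf (i)}] The {\em rank} $r(q)$ is the number of indices $a$ with $s_a(q)>\kappa\ell_q^kw_q$.
\item[{\bf (ii)}] The node $q$ is {\em regular} if, for every $1\leq a\leq r(q)$,
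\begin{equation}\label{reg}
\min_{B_q^*}\sigma_a(P_q)\geq\max\big\{\tfrac12s_a(q),\;2^{k+1}\kappa\ell_q^kw_q\big\}.
\end{equation}
\item[{\bf (iii)}] The node $q$ is {\em exceptional} if it is not regular, or if it has a child $p$ with $w_p\neq w_q$.
\end{enumerate}
\end{definition}

Since $\Lambda^aP_q$ is a polynomial, \eqref{sv} and lemma \ref{jets}(iii) give, for every node,
\begin{equation}\label{ext}
|\Lambda^aP_q|_{x,\ell_q}\leq C\pi_a(q),\qquad\forall x\in B_q^*,\quad0\leq a\leq m .
\end{equation}

\begin{lemma}\label{rank}
If $p$ is a child of $q$, both are regular and $w_p=w_q$, then $r(p)=r(q)$.
\end{lemma}
\begin{proof}
Let $\eta=\ell_q^kw_q$, and use \eqref{weyl} and \eqref{reg}. If $a\leq r(q)$, then $s_a(p)\geq(2^{k+1}\kappa-C_0)\eta>\kappa\eta$, so $a\leq r(p)$. If $a\leq r(p)$, then $s_a(q)\geq(2\kappa-C_0)\eta>\kappa\eta$, so $a\leq r(q)$.
\end{proof}

\subsection{Exceptional nodes are sparse}

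\begin{lemma}\label{sparse}
Let $\kappa$ be large enough, depending on $N,k,m$. Then to each exceptional node one can assign a measurable set $S_q\subset B_q^*$ in such a way that $|B_q^*|\leq C|S_q|$ and $\sum_q{\bf 1}_{S_q}\leq C$.
\end{lemma}
\begin{proof}
We split the exceptional nodes into $m+1$ classes. It is enough to construct the sets so that, within each class, a given point lies in $S_q$ for boundedly many levels.

\medskip
{\it Regular exceptional nodes.} Such a node $q$ has a child $q'$ with $w_{q'}\geq2w_q$. By \eqref{A1}, the set $S_q=\{x\in B_{q'}:w(x)\leq C_1w_q\}$ fills at least half of $B_{q'}$ for a suitable $C_1$. Let $x\in S_q\cap S_p$, where $p$ is in the same class and $\ell_p\leq\ell_q/8$. Then $x\in B_{q'}\cap B_p^*$ and $\ell_{q'}+2L\ell_p\leq L\ell_{q'}$. So $B_p^*\subset B_{q'}^*$ and $w_p\geq2w_q$. On the other hand $w(x)/C_1\leq w_q\leq w(x)$ whenever $x\in S_q$. This bounds the number of levels.

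\medskip
{\it Nodes for which $a$ is the least index $\leq r(q)$ violating \eqref{reg}.} On $B_q^*$ we have
$$
\sigma_a(P_q)=\frac{\|\Lambda^aP_q\|}{\|\Lambda^{a-1}P_q\|},\qquad\|\Lambda^{a-1}P_q\|\geq2^{-m}\pi_{a-1}(q),
$$
because \eqref{reg} holds for the smaller indices. By \eqref{ext}, $\sigma_a(P_q)$ is therefore Lipschitz on $B_q^*$ with constant $Cs_a(q)/\ell_q$. So there is a ball $D\subset B_q^*$ of radius $\theta\ell_q$, with $\theta=\theta(N,k,m)>0$, on which $\sigma_a(P_q)\geq\frac9{10}s_a(q)$. Let $D'$ be the concentric ball of half the radius. By \eqref{A1}, the set $S_q=\{x\in D':w(x)\leq C_2w_q\}$ fills at least half of $D'$ for a suitable $C_2$. We require $\kappa\geq10C_0C_2$.

Let $x\in S_q$, and let $p$ be any node with $x\in B_p^*$ and $\ell_p\leq\theta'\ell_q$, where $\theta'>0$ is fixed so that $4L\theta'\leq\theta$ and $2^{k+1}C_2(\theta')^k\leq\frac8{10}$. Then $B_p^*\subset D$ and $w_p\leq w(x)\leq C_2w_q$. Since $s_a(q)>\kappa\ell_q^kw_q$, \eqref{weyl} gives
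$$
\tfrac8{10}s_a(q)\leq\sigma_a(P_p)\leq\tfrac{11}{10}s_a(q)\quad\text{on }B_p^* .
$$
Moreover $\frac8{10}s_a(q)\geq2^{k+1}\kappa\ell_p^kw_p$. So $p$ satisfies \eqref{reg} for the index $a$ and is not in this class. Hence the levels of the nodes $q$ of this class with $x\in S_q$ lie in an interval of length $\log_2(1/\theta')$.
\end{proof}

We use this through the standard duality argument for sparse families (see \cite{Le}).

\begin{corollary}\label{sum}
Let $\vartheta=1/(2N)$ and $H=\sum_{q\text{ exceptional}}w_q^\vartheta\,{\bf 1}_{B_q}$. Then $\|w^{1-\vartheta}H\|_{L^2}\leq C\|w\|_{L^2}$.
\end{corollary}
\begin{proof}
For $\psi\geq0$, lemma \ref{sparse} gives
$$
\int H\psi\leq C\sum_qw_q^\vartheta|S_q|\inf_{B_q^*}\cM\psi\leq C\int w^\vartheta\cM\psi .
$$
By duality and the maximal theorem, $\|H\|_{L^{2/\vartheta}}\leq C\|w^\vartheta\|_{L^{2/\vartheta}}=C\|w\|_{L^2}^\vartheta$. H\"older's inequality completes the proof.
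\end{proof}

\subsection{Orthonormal frames at regular nodes}

Let $q$ be regular, of rank $r$. Fix an orthonormal basis $\xi_1,\dots,\xi_m$ of right singular vectors of $P_q(c_q)$, in decreasing order of the singular values. For $X\in\R^{n\times m}$ put $\omega_a(X)=X\xi_1\wedge\dots\wedge X\xi_a$ and $\omega_0=1$. If $\omega_r(X)\neq0$, let $o_1,\dots,o_r$ be the Gram--Schmidt orthonormalisation of $X\xi_1,\dots,X\xi_r$, and set
$$
E(X)=(o_1,\dots,o_r)\in\R^{n\times r},\qquad K(X)=E(X)^TX,\qquad Z(X)=X-E(X)K(X).
$$
If $r=0$, then $E$ and $K$ are empty and $Z(X)=X$. For $U\in O(n)$,
\begin{equation}\label{equiv}
E(UX)=UE(X),\qquad K(UX)=K(X),\qquad Z(UX)=UZ(X).
\end{equation}
Since $\omega_a=|\omega_a|\,o_1\wedge\dots\wedge o_a$ for $a\leq r$, we have for $y\in\R^n$ and $\xi\in\R^m$
\begin{equation}\label{GS}
o_a\cdot y=\frac{\omega_a\cdot(\omega_{a-1}\wedge y)}{|\omega_a|\,|\omega_{a-1}|},\qquad Z(X)\xi\cdot y=\frac{(\omega_r\wedge X\xi)\cdot(\omega_r\wedge y)}{|\omega_r|^2}.
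\end{equation}

Say that a node $p$ {\em follows $q$ at $x$} if $x\in B_p\cap B_q$, $r(p)=r$, $w_p=w_q$, and either $p=q$ or $\ell_p<\ell_q$. The point of the next lemma is that the bounds do not depend on the ratios of the singular values, nor on the number of levels between the nodes.

\begin{lemma}\label{frames}
Let $\kappa$ be large enough, depending on $N,k,m$, and let $p$ follow the regular node $q$ at $x$. Then $E(P_p)$, $K(P_p)$, $Z(P_p)$ are defined and smooth near $x$, and
\begin{enumerate}
\item[{\rm\bf (i)}] $|E(P_p)|_{x,\ell_q}\leq C$;
\item[{\rm\bf (ii)}] $|Z(P_p)|_{x,\ell_p}\leq C\kappa\,\ell_p^kw_q$;
\item[{\rm\bf (iii)}] $|K(P_{p'})-K(P_p)|_{x,\ell_p}\leq C\ell_p^kw_q$ if $p'$ also follows $q$ at $x$ and $\ell_{p'}<\ell_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $(\xi_i)$ to be the standard basis. Write $s_a,\pi_a$ for $s_a(q),\pi_a(q)$, and let $1\leq a\leq r$. By \eqref{reg}, $|\omega_a(P_q(c_q))|\geq2^{-m}\pi_a$, while $|\omega_a(P_q)|\leq\pi_a$ on $B_q^*$. So \eqref{L} gives $|\omega_a(P_q(x))|\geq2^{-m-1}\pi_a$.

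By \eqref{equiv} we may replace $P_p$ by $X=U_{qp}P_p$. By \eqref{U}, $|X-P_q|_{x,\ell_q}\leq C_0\ell_q^kw_q\leq C_0s_a/\kappa$. From \eqref{wedge} and \eqref{ext} we get $|\Lambda^aX-\Lambda^aP_q|_{x,\ell_q}\leq C\pi_a/\kappa$. For $\kappa$ large, therefore,
\begin{equation}\label{nondeg}
|\Lambda^aX|_{x,\ell_q}\leq C\pi_a,\qquad|\omega_a(X(x))|\geq2^{-m-2}\pi_a .
\end{equation}
In particular $E(X),K(X),Z(X)$ are smooth near $x$.

\medskip
{\bf (i)} By \eqref{GS}, $o_a$ is a smooth function of $\omega_a/\pi_a$ and $\omega_{a-1}/\pi_{a-1}$. Apply \eqref{nondeg} and lemma \ref{jets}(ii).

\medskip
{\bf (ii)} If $r=m$, then $Z=0$. Let $r<m$. By \eqref{weyl}, $s_a(p)\leq2s_a$ for $a\leq r$. Also $s_{r+1}(p)\leq\kappa\ell_p^kw_q$, because $r(p)=r$. So \eqref{ext}, applied to $p$, gives $|\Lambda^{r+1}X|_{x,\ell_p}\leq C\pi_r\kappa\ell_p^kw_q$. By \eqref{nondeg} and lemma \ref{jets}(ii), the function $\omega_r/|\omega_r|^2$ has norm $|\cdot|_{x,\ell_p}$ at most $C/\pi_r$. Now use the second formula in \eqref{GS}.

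\medskip
{\bf (iii)} Let $Y=U_{qp}U_{pp'}P_{p'}$. By \eqref{U},
$$
\delta:=|Y-X|_{x,\ell_p}\leq C_0\ell_p^kw_q\leq C_0s_a/\kappa .
$$
By \eqref{wedge} and \eqref{nondeg},
\begin{equation}\label{rel}
\pi_a^{-1}|\Lambda^aY-\Lambda^aX|_{x,\ell_p}\leq C\delta/s_a .
\end{equation}
For $\kappa$ large this gives $|\Lambda^aY|_{x,\ell_p}\leq C\pi_a$ and $|\omega_a(Y(x))|\geq2^{-m-3}\pi_a$. Take $y=X\xi_i$ in the first formula of \eqref{GS}, and note that $\omega_{a-1}\wedge X\xi_i$ is zero or a column of $\Lambda^aX$. This shows that the $a$-th row of $K(X)$ equals
$$
s_a\,\Psi_a\big(\Lambda^aX/\pi_a,\;\Lambda^{a-1}X/\pi_{a-1}\big),
$$
where $\Psi_a$ is a fixed function, smooth where the columns $\omega_a$ and $\omega_{a-1}$ are nonzero. The same formula holds for $Y$. Apply lemma \ref{jets}(ii), and \eqref{rel} for the indices $a$ and $a-1$ (for the index $0$ the difference vanishes). As the $s_a$ decrease, the $a$-th rows differ by at most $s_a\cdot C\delta/s_a=C\delta$.
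\end{proof}

We now fix $\kappa=\kappa(N,k,m)$ so that lemmas \ref{sparse} and \ref{frames} hold, and absorb it in the constants.

\section{Square roots of Gram fields}\label{s5}

This section proves the following theorem, in which no potential appears.

\begin{theorem}\label{root}
There is $C_*=C_*(N,k,m)$ with the following property. Let $G$ be a positive Gram field with compact support in an open set $\Omega_*$. Then there are $v_i\in C_c^\infty(\Omega_*;\R^{d_i\times m})$ such that
$$
v_i^Tv_i\to\rho_G\ \text{ uniformly},\qquad\limsup_{i\to\infty}\int|D^kv_i|^2\leq C_*\int\tau_G .
$$
One can take $C_*=2$ if $k=1$, and $C_*=1$ if $N=1$ or $k=m=1$.
\end{theorem}

\subsection{The cases $N=1$ and $k=1$}

Let $N=1$. Lemma \ref{transport}, applied to $G+\ep G^0$, gives a function $A_0$ with $A_0^TA_0=\rho_G+\ep\rho_{G^0}$ and $|A_0^{(k)}|^2\leq\tau_G$. Outside $\supp G$, its derivatives of order at most $k$ are $O(\sqrt\ep)$ on bounded sets. Take $v=\zeta A_0$, where $\zeta\in C_c^\infty(\Omega_*)$ equals $1$ near $\supp G$, and let $\ep\to0$.

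Let $k=1$. The computation here is the infinitesimal form of the Araki--Yamagami inequality \cite{AY}. Put $S=(\rho_G+\ep I)^{1/2}$ and $v=S-\sqrt\ep I$. Then $v$ is smooth, it is supported in $\supp G$, and $v^Tv\to\rho_G$ uniformly as $\ep\to0$. Let $X=S^{-1}G_{0,e_i}$. Positivity of $G$ gives $X^TX\leq G_{e_i,e_i}$, and \eqref{leib} reads
$$
S\,\partial_iv+\partial_iv\,S=SX+X^TS .
$$
At a given point, in an orthonormal basis in which $S={\rm diag}(\lambda_a)$, this says
$$
(\partial_iv)_{ab}=\frac{\lambda_aX_{ab}+\lambda_bX_{ba}}{\lambda_a+\lambda_b}.
$$
So $(\partial_iv)_{ab}^2\leq X_{ab}^2+X_{ba}^2$, and $|\nabla v|^2\leq2\tau_G$. If $m=1$, then $\partial_iv=X$ and $|\nabla v|^2\leq\tau_G$.

\subsection{The general case: construction along a chain}

The assertion of theorem \ref{root} is invariant under $G_{\alpha,\beta}(x)\mapsto\lambda^{|\alpha|+|\beta|}G_{\alpha,\beta}(\lambda x)$, so we may assume that $G$ is supported in the unit ball. If $\tau_G\equiv0$, proposition \ref{whitney} gives $P_y=0$ for all $y$, and we take $v_i=0$. Otherwise we are in the setting of \S\ref{s4}.

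Fix an integer $J\geq1$. No constant below depends on $J$. A {\em chain} is a sequence ${\bf q}=(q_0,\dots,q_J)$, with $q_j$ of level $j$, such that $B_{\bf q}=\bigcap_jB_{q_j}\neq\emptyset$. A level $j\geq1$ is a {\em continuation} of the chain if $q_{j-1}$ and $q_j$ are regular and $w_{q_{j-1}}=w_{q_j}$. The other levels, including $0$, are {\em heads}. A {\em run} consists of a head and the continuations which come before the next head.

Suppose the run with head $h$ has more than one level, and let $j$ belong to it. By lemma \ref{rank}, $q_j$ follows $q_h$ at every point of $B_{\bf q}$. We write $E_j,K_j,Z_j$ for $E(P_{q_j}),K(P_{q_j}),Z(P_{q_j})$, formed with the basis attached to $q_h$.

Let $\iota_0,\dots,\iota_J$ be the inclusions of $\R^n$ as the factors of $(\R^n)^{J+1}$. Near $B_{\bf q}$ define $T_0=\iota_0$ and, for $j\geq1$,
\begin{equation}\label{T}
T_j=\begin{cases}
T_{j-1}U_{q_{j-1}q_j}&\text{if $j$ is a head},\\[2pt]
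T_hE_hE_j^T+\iota_j(I-E_jE_j^T)&\text{if $j$ is a continuation in the run with head $h$}.
\end{cases}
\end{equation}
The second formula makes no use of the levels strictly between $h$ and $j$. By induction, $T_j(x)$ is an isometry of $\R^n$ into the factors $0,\dots,j$. Put
$$
f_j=f_j^{\bf q}=T_jP_{q_j},\qquad f_{-1}=0 .
$$
Then $f_j$ depends only on $q_0,\dots,q_j$, and $f_j^Tf_j=P_{q_j}^TP_{q_j}$.

\begin{lemma}\label{chain}
For $x\in B_{\bf q}$ we have
\begin{enumerate}
\item[{\rm\bf (i)}] $|f_j-f_{j-1}|_{x,2^{-j}}\leq C2^{-jk}w_{q_j}$ for $0\leq j\leq J$;
\item[{\rm\bf (ii)}] $|D^kf_J(x)|\leq C\sum_{h\text{ head}}w_{q_h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound $T_j$. Say that a matrix function $X$ has frequency $b$ if $\|\partial^\alpha X(x)\|\leq b^{|\alpha|}$ for $0\leq|\alpha|\leq k$. By the Leibniz rule, frequencies add under products. For a continuation,
$$
T_j=\begin{pmatrix}T_h&\iota_j\end{pmatrix}\begin{pmatrix}E_hE_j^T\\ I-E_jE_j^T\end{pmatrix}.
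$$
Both factors are isometries. The first has the frequency of $T_h$, and by lemma \ref{frames}(i) the second has frequency $C_32^h$. Since $2\cdot2^h\leq2^j$, induction shows that every $T_j$ has frequency $C_32^j$. As $T_j$ has $n$ columns, we get $|T_j|_{x,2^{-j}}\leq C$.

Let $j=0$. The unit ball fills less than half of $B_{q_0}^*$. So by \eqref{A1} there is $z\in B_{q_0}^*$ with $P_z=0$ and $w(z)\leq Cw_{q_0}$. Proposition \ref{whitney} and lemma \ref{jets}(iii) give $|P_{q_0}|_{x,1}\leq Cw_{q_0}$, which is (i).

If $j\geq1$ is a head, then $f_j-f_{j-1}=T_{j-1}(U_{q_{j-1}q_j}P_{q_j}-P_{q_{j-1}})$, and (i) follows from \eqref{U}.

If $j$ is a continuation in the run with head $h$, then
$$
f_j=T_hE_hK_j+\iota_jZ_j,\qquad f_h=T_hE_hK_h+T_hZ_h .
$$
For $h\leq i<j$, lemmas \ref{frames} and \ref{jets}(i) therefore give
\begin{equation}\label{run}
|f_j-f_i|_{x,2^{-i}}\leq C\big(|K_j-K_i|_{x,2^{-i}}+|Z_i|_{x,2^{-i}}+2^{(j-i)k}|Z_j|_{x,2^{-j}}\big)\leq C2^{-ik}w_{q_h}.
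\end{equation}
The case $i=j-1$ completes the proof of (i).

For (ii), write $f_J$ as the sum over all runs $\{h,\dots,j\}$ of $(f_h-f_{h-1})+(f_j-f_h)$. By (i), and by \eqref{run} with $i=h$, the derivatives of order $k$ of both terms are bounded at $x$ by $Cw_{q_h}$.
\end{proof}

\subsection{The general case: gluing the chains}

Choose $\chi_q\in C_c^\infty({\rm int}\,B_q)$ with $|\chi_q|_{x,\ell_q}\leq C$ for all $x$, and with $\sum_q\chi_q^2=1$ at each level. For each level take a Hilbert space with an orthonormal basis consisting of a vector ${\bf e}$ and of vectors ${\bf e}_q$ indexed by the nodes of that level. Set
$$
\phi_q=\chi_q^2\,{\bf e}+\chi_q\,{\bf e}_q-\chi_q^2\sum_p\chi_p\,{\bf e}_p .
$$
Then $\phi_q$ is smooth, it is supported in $\supp\chi_q$, and $|\phi_q|_{x,\ell_q}\leq C$. A direct computation shows that, at each level,
\begin{equation}\label{ortho}
\phi_q\cdot\phi_p=\delta_{qp}\,\chi_q^2,\qquad\sum_q\phi_q={\bf e}.
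\end{equation}
We define
$$
v=\sum_{\bf q}\phi_{q_0}\otimes\dots\otimes\phi_{q_J}\otimes f_J^{\bf q}.
$$
Each term is regarded as a linear map from $\R^m$ to the tensor product, and is extended smoothly by zero outside $B_{\bf q}$. A term vanishes unless $y_{q_J}\in\supp G$. So the sum is finite, $v$ can be identified with a smooth $\R^{d\times m}$-valued function for some $d$, and its support lies within distance $(L+1)2^{-J}$ of $\supp G$. By \eqref{ortho},
\begin{equation}\label{vtv}
v^Tv=\sum_{\bf q}\chi_{q_0}^2\cdots\chi_{q_J}^2\,P_{q_J}^TP_{q_J}=\sum_{q\text{ of level }J}\chi_q^2\,P_q^TP_q .
\end{equation}

\begin{proposition}\label{pointwise}
With $H$ and $\vartheta$ as in corollary \ref{sum}, $\;|D^kv|\leq C(w+w^{1-\vartheta}H)$.
\end{proposition}
\begin{proof}
Fix $x$, and let $\cN_j$ be the set of nodes $q$ of level $j$ with $x\in B_q$. It has at most $C$ elements, and the chains through $x$ form the product $\cN_0\times\dots\times\cN_J$. All sums and maxima over ${\bf q}$ below are taken over this product.

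Call a level $j$ {\em quiet} if $0<j<J$ and $\cN_{j-1}\cup\cN_j\cup\cN_{j+1}$ contains no exceptional node. In that case $j$ and $j+1$ are continuations of every chain through $x$. So changing $q_j$ does not change the set of heads, and for $i>j$ formula \eqref{T} never uses $q_j$ or $T_j$. Hence
\begin{equation}\label{quiet}
\text{if $j$ is quiet, the germ of $f_J^{\bf q}$ at $x$ does not depend on $q_j\in\cN_j$.}
\end{equation}
Put $b_j=\max_{\bf q}\sum_{i=j}^J2^{j-i}w_{q_i}$.

\medskip
{\bf Claim:} $\;|D^kv(x)|\leq C\sum_{j\text{ not quiet}}b_j$.

{\it Proof of claim.} If $\sum_i|\alpha_i|\leq k$, then for any matrices $X^{\bf q}$ we have at $x$
\begin{equation}\label{tensor}
\Big|\sum_{\bf q}\partial^{\alpha_0}\phi_{q_0}\otimes\dots\otimes\partial^{\alpha_J}\phi_{q_J}\otimes X^{\bf q}\Big|\leq C\,2^{\sum_ii|\alpha_i|}\max_{\bf q}|X^{\bf q}| .
\end{equation}
Indeed, at most $k$ of the $\alpha_i$ are nonzero, and the nodes at these levels can be fixed in at most $C$ ways. Once they are fixed, the remaining terms are mutually orthogonal by \eqref{ortho}, and $\sum_q|\phi_q|^2=1$ at each remaining level.

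Let $|\gamma|=k$. By the Leibniz rule, $\partial^\gamma v(x)$ is a combination, with coefficients at most $k!$, of the sums in \eqref{tensor} with $X^{\bf q}=\partial^\beta f_J^{\bf q}(x)$ and $\alpha_0+\dots+\alpha_J+\beta=\gamma$. A head is never quiet, so lemma \ref{chain}(ii) gives the required bound for the term $\beta=\gamma$.

In any other term, let $j$ be the largest level with $\alpha_j\neq0$. By \eqref{ortho}, $\sum_{q\in\cN_j}\partial^{\alpha_j}\phi_q(x)=0$. So we may subtract from $X^{\bf q}$ anything which does not depend on $q_j$. If $j$ is quiet, the term vanishes by \eqref{quiet}. Otherwise we subtract $\partial^\beta f_{j-1}^{\bf q}(x)$. Since $|\beta|<k$, lemma \ref{chain}(i) gives
$$
|\partial^\beta(f_J-f_{j-1})(x)|\leq C\sum_{i=j}^J2^{-i(k-|\beta|)}w_{q_i}\leq C2^{-j(k-|\beta|)}b_j .
$$
For fixed $j$ and $\beta$, the factors $2^{\sum_ii|\alpha_i|}$ add up to at most $(\sum_{i\leq j}2^i)^{k-|\beta|}\leq2^{(j+1)(k-|\beta|)}$. These terms therefore contribute at most $Cb_j$, and the claim is proved.

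\medskip
We always have $w_{q_i}\leq w(x)$, so $b_0,b_J\leq2w(x)$. For any other level $j$ which is not quiet, there is an exceptional node $q\in\cN_{j-1}\cup\cN_j\cup\cN_{j+1}$. Let $i\geq j$. Comparing both $q_i$ and $q$ with a node of $\cN_{i+2}$, we get $w_{q_i}\leq C2^{(i-j)N}w_q$ from \eqref{wmono}. Hence
$$
w_{q_i}\leq C2^{(i-j)/2}w_q^\vartheta\,w(x)^{1-\vartheta},\qquad\text{and so}\qquad b_j\leq Cw_q^\vartheta\,w(x)^{1-\vartheta}.
$$
Each exceptional node is used for at most three levels $j$. The proposition follows from the claim.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{root}]
Let $J\to\infty$. The support of $v$ is eventually contained in $\Omega_*$, and $v^Tv\to\rho_G$ uniformly by \eqref{vtv} and \eqref{PtP}. Proposition \ref{pointwise}, corollary \ref{sum} and lemma \ref{weight} give $\int|D^kv|^2\leq C\int w^2\leq C\int\tau_G$.
\end{proof}

\section{AAP principle for operators of any order}\label{s6}

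\begin{proof}[Proof of theorem \ref{main}]
Let $G$ be a positive Gram field with compact support in an open set $\Omega_*\Subset\Omega$, and let $v_i$ and $C_*$ be given by theorem \ref{root}. Let $V_\ep$ be the convolution of $V$ with a nonnegative mollifier. For small $\ep$ we have $Q_{V_\ep}\succeq0$ in $\Omega_*$, since $Q_{V_\ep}(u)$ is an average of $Q_V$ over translates of $u$. Summing $Q_{V_\ep}$ over the rows of $v_i$ gives
$$
\int|D^kv_i|^2+\int\tr(V_\ep\,v_i^Tv_i)\geq0 .
$$
Let first $i\to\infty$ and then $\ep\to0$. We obtain $C_*\int\tau_G+\langle V,\rho_G\rangle\geq0$. Now apply proposition \ref{dual} to $V/C_*$.
\end{proof}

For second order systems the result takes the same form as the theorem of \cite{JMV}. For a matrix of distributions, $W\geq0$ means that $\langle W,uu^T\rangle\geq0$ for all test functions $u$.

\begin{corollary}[Riccati inequality for systems]\label{riccati}
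Let $k=1$ and $V\in{\mathcal D}'(\Omega;\Sym_m)$.
\begin{enumerate}
\item[{\rm\bf (i)}] If $V\geq\sum_i(\partial_iF_i+F_i^2)$ for some $F_i\in L^2_{loc}(\Omega;\Sym_m)$, then $Q_V\succeq0$ in $\Omega$.
\item[{\rm\bf (ii)}] Conversely, if $Q_V\succeq0$ in $\Omega$, then $\frac12V\geq\sum_i(\partial_iF_i+F_i^2)$ for some such $F_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
For symmetric $F_i$ we have $\int|\partial_iu-F_iu|^2=\int|\partial_iu|^2+\langle\partial_iF_i+F_i^2,uu^T\rangle$. This gives (i). It also gives (ii), by the preceding proof and the last statement of proposition \ref{dual}.
\end{proof}

\begin{corollary}[Smooth potentials]\label{smooth}
Let $V\in C^\infty(\Omega;\Sym_m)$ and $Q_V\succeq0$ in $\Omega$. Let $0<t<1/C_*$ and let $\Omega_*\Subset\Omega$ be open. Then $(-\Delta)^k+tV={\mathcal L}^*{\mathcal L}$ in $\Omega_*$ for a matrix differential operator ${\mathcal L}$ of order $k$ with smooth coefficients.
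\end{corollary}
\begin{proof}
Choose $\lambda>0$ with $\lambda|x|\leq1$ on $\Omega_*$. For $\psi\in C_c^\infty(\Omega_*)$,
$$
\int|\partial_i\psi|^2=\int|\partial_i\psi+\lambda\tan(\lambda x_i)\psi|^2+\lambda^2\int\psi^2 .
$$
Applying this repeatedly, we see that for $0\leq j\leq k$ the form $Q_0(u)-(N\lambda^2)^{k-j}\int|D^ju|^2$ is a sum of squares with smooth coefficients. Averaging over $j$ gives $Q_0(u)=\int\hJ u\cdot M^0\hJ u$ in $\Omega_*$, with $M^0$ smooth and uniformly positive definite.

Let $M$ represent $Q_{V/C_*}$ as in definition \ref{def:fact}(ii). Its mollification $M_\ep$ represents $Q_{V_\ep/C_*}$ in $\Omega_*$. So $Q_{tV}$ is represented by
$$
\widetilde M=tC_*M_\ep+(1-tC_*)M^0+t\,{\rm diag}(V-V_\ep,0),
$$
which is smooth, and is positive definite on $\Omega_*$ for small $\ep$. Take ${\mathcal L}=\widetilde M^{1/2}\hJ$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[{\bf (i)}] A weighted spectral gap can be read from the measure in \eqref{fact}. Suppose $Q_V(u)\geq\int W|u|^2$ with $0\leq W\in L^1_{loc}(\Omega)$. Theorem \ref{main}, applied to $V-WI$, gives a factorisation of $(-\Delta)^k+V/C_*$ with $\mu\geq C_*^{-1}{\rm diag}(WI,0)\,dx$.
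\item[{\bf (ii)}] Measurable principal parts are allowed. Let $a(x)$ be symmetric with $0<\lambda_1\leq a\leq\lambda_2$. If the form $\int aD^ku\cdot D^ku+t\langle V,uu^T\rangle$ is nonnegative for $t=1$, then it is a sum of squares for $t=\lambda_1/(C_*\lambda_2)$. Indeed $Q_{V/\lambda_2}\succeq0$, and the second form equals $\int(a-\lambda_1)D^ku\cdot D^ku+\lambda_1Q_{V/(C_*\lambda_2)}(u)$.
\end{enumerate}
\end{remark}

\section{Applications and examples}\label{s7}

\subsection{Lifting to covering spaces}

Let $\widetilde\Omega\to\Omega$ be a local diffeomorphism from a manifold, for instance a covering of an open subset of $\Omega$. Coordinate derivatives, measures and distributions pull back, so $Q_V$ is defined on $C_c^\infty(\widetilde\Omega;\R^m)$.

\begin{proposition}\label{lift}
If $(-\Delta)^k+V$ is a sum of squares in $\Omega$, then $Q_V\succeq0$ in every such $\widetilde\Omega$. In particular, $Q_V\succeq0$ in $\Omega$ implies $Q_{V/C_*}\succeq0$ in $\widetilde\Omega$.
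\end{proposition}
\begin{proof}
By polarisation, $Q_V(u,u')=\int\hJ u\cdot dM\,\hJ u'$, and this remains true when only $u'$ has compact support. Given $u\in C_c^\infty(\widetilde\Omega;\R^m)$, take a partition of unity $(\zeta_i)$ subordinate to open sets which project injectively. Apply the identity to the pairs $(u,\zeta_iu)$ and sum over $i$. This gives $Q_V(u)=\int_{\widetilde\Omega}\hJ u\cdot dM\,\hJ u\geq0$.
\end{proof}

\subsection{Nonnegative operators which are not sums of squares}

We test on the double cover of the punctured plane. A two-sheeted competitor is also behind the relaxation gap found by Korda and Rios-Zertuche \cite{KR} for a non-quadratic problem. The following reduction is proved in the appendix.

\begin{lemma}\label{penal}
Let $W$ be smooth on $\R^2\setminus\{0\}$ with $Q_W\succeq0$ there. Let $t>0$, and suppose that $Q_{tW}$ takes a negative value on the double cover of $\R^2\setminus\{0\}$. Then the conclusion of theorem \ref{sharp} holds for this $t$, for all $N\geq2$ and all $\Omega$.
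\end{lemma}

\begin{proof}[Proof of theorem \ref{sharp}]
In polar coordinates $x=e^s(\cos\theta,\sin\theta)$ take $W=|x|^{-2k}W_0(\theta)$ and $u=|x|^{k-1}\psi(s,\theta)$. Put $c_j=k-1-2j$ for $0\leq j<k$; this set of numbers is symmetric about $0$. Iterating the formula $-\Delta(|x|^ze^{i\nu\theta})=(\nu^2-z^2)|x|^{z-2}e^{i\nu\theta}$ from $z=k-1+i\lambda$, we find, on the punctured plane and on its double cover,
$$
Q_W(u)=\iint\psi\cdot\big(p(-i\partial_s,-i\partial_\theta)+W_0\big)\psi\,ds\,d\theta,\qquad p(\lambda,\nu)=\prod_{j}\big(\lambda^2+(\nu+c_j)^2\big).
$$
We have $p(\lambda,\nu)\geq p(0,\nu)=\varphi(\nu^2)$, where $\varphi(y)=\prod_j(y-c_j^2)$. So the hypotheses of lemma \ref{penal} hold as soon as the smooth $2\pi$-periodic function $W_0$ satisfies
\begin{enumerate}
\item[(a)] $\varphi(-\partial_\theta^2)+W_0\geq0$ on $2\pi$-periodic functions;
\item[(b)] $\int_0^{4\pi}\psi_0\cdot(\varphi(-\partial_\theta^2)+tW_0)\psi_0\,d\theta<0$ for some smooth $4\pi$-periodic $\psi_0$.
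\end{enumerate}
Indeed, (b) gives negative energy to $\psi=\zeta(s/R)\psi_0(\theta)$, for $0\not\equiv\zeta\in C_c^\infty(\R)$ and $R$ large.

\medskip
{\bf (i)} Here $\varphi(y)=y$. We may take $m=2$, and extend $W_0$ by zeros if $m>2$. Let ${\bf n}=(\cos\frac\theta2,\sin\frac\theta2)$ and ${\bf n}^\perp=2{\bf n}'$. Choose $\ep\in(0,1)$ with $t(2-\ep)>1$, and put
$$
W_0=\frac1\ep\,{\bf n}^\perp({\bf n}^\perp)^T-\frac{2-\ep}4I .
$$
A $2\pi$-periodic function is of the form $\psi=a{\bf n}+b{\bf n}^\perp$ with $a,b$ antiperiodic. Over a period, $\int(a')^2\geq\frac14\int a^2$, and likewise for $b$. Since $2a'b\leq\ep(a')^2+\ep^{-1}b^2$,
$$
\int|\psi'|^2=\int\Big((a')^2+(b')^2+\frac14|\psi|^2-2a'b\Big)\geq\frac{2-\ep}4\int|\psi|^2-\frac1\ep\int b^2 .
$$
This is (a). For $\psi_0={\bf n}$ the integral in (b) equals $\pi(1-t(2-\ep))<0$.

\medskip
{\bf (ii)} We may take $m=1$, and use $W_0I$ if $m>1$. The polynomial $\varphi$ is monic of degree $k\geq2$. So the quotient
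$$
\frac{\varphi(y)-\varphi(y_0)-\varphi'(y_0)(y-y_0)}{(y-y_0)^2}
$$
equals $\sum_{i=0}^{k-2}(i+1)y_0^iy^{k-2-i}$ plus terms of lower total degree. For $y_0$ large, it is at least $1$ for all $y\geq0$, and $\varphi'(y_0)>0$. Take $y_0=\nu_0^2$ with $\nu_0\in\Z+\frac12$ large. Then $|\nu^2-y_0|\geq1$ for all $\nu\in\Z$, and so
\begin{equation}\label{tangent}
\varphi(\nu^2)\geq\varphi(y_0)+\varphi'(y_0)(\nu^2-y_0)+1,\qquad\forall\nu\in\Z .
\end{equation}
Let $\psi_0=\sin\nu_0\theta$. The function $\Phi=(\psi_0^2+\ep)^{1/2}$ is positive and $2\pi$-periodic. Put
$$
W_0=\varphi'(y_0)\Big(\frac{\Phi''}\Phi+y_0\Big)-\varphi(y_0)-1 .
$$
By \eqref{tangent}, $\varphi(-\partial_\theta^2)+W_0\geq\varphi'(y_0)(-\partial_\theta^2+\Phi''/\Phi)\geq0$ on $2\pi$-periodic functions, which is (a). Since $-\psi_0''=y_0\psi_0$, the integral in (b), with $t=1$, equals
$$
\varphi'(y_0)\int_0^{4\pi}\Big(\psi_0'-\frac{\Phi'}\Phi\psi_0\Big)^2-2\pi=\varphi'(y_0)\int_0^{4\pi}\Big(\frac{\ep\,\psi_0'}{\psi_0^2+\ep}\Big)^2-2\pi .
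$$
By dominated convergence this tends to $-2\pi$ as $\ep\to0$.
\end{proof}

\subsection{First order perturbations}

\begin{example}\label{ex:first}
For complex valued $u\in C_c^\infty(\R^2\setminus\{0\})$, so that $k=1$ and $m=2$, consider the form
$$
\int|\nabla u|^2-t\int|x|^{-2}\,{\rm Im}(\bar u\,\partial_\theta u).
$$
In the coordinates $(s,\theta)$ its symbol is $\lambda^2+\nu^2-t\nu$. For $t=1$ the form is nonnegative, because $\nu^2\geq\nu$ on $\Z$. For any $t>0$ and any integer $d>1/t$, it takes negative values on the $d$-fold cover, where the frequency $\nu=1/d$ occurs. The proof of proposition \ref{lift} applies unchanged, so the form is not a sum of squares for any $t>0$.
\end{example}

\section{Appendix: proof of lemma \ref{penal}}

Write $x=(x',x'')\in\R^2\times\R^{N-2}$ and regard $W$ as a function on $\Omega_0=\{x'\neq0\}$. Dropping the derivatives which involve $x''$ shows that $Q_W\succeq0$ in $\Omega_0$. Let $u(x')$ be a test function on the double cover with $Q_{tW}(u)<0$. For $0\not\equiv\zeta\in C_c^\infty(\R^{N-2})$ and $R$ large, $\tilde u=u(x')\zeta(x''/R)$ satisfies $Q_{tW}(\tilde u)<0$ on the double cover of $\Omega_0$. (If $N=2$, take $\tilde u=u$.)

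Let $\Omega_1\Subset\Omega_0$ be a smooth open set containing the projection of $\supp\tilde u$. Choose $\ep>0$ with $Q_{t(W+\ep I)}(\tilde u)<0$, and $W_1\in C_c^\infty(\R^N;\Sym_m)$ equal to $W+\ep I$ on $\Omega_1$. Let $\eta\geq0$ be smooth, vanishing exactly on $\overline{\Omega}_1$ and equal to $1$ near infinity. Put $V=W_1+\lambda\eta I$. By proposition \ref{lift}, $(-\Delta)^k+tV$ is not a sum of squares in $\Omega_1$.

We claim that $Q_V\succeq0$ in $\R^N$ for $\lambda$ large. Otherwise there are $\lambda_i\to\infty$ and $u_i$ with $\|u_i\|_{L^2}=1$ and $Q_{W_1}(u_i)+\lambda_i\int\eta|u_i|^2<0$. Then $(u_i)$ is bounded in $H^k(\R^N)$ and $\int\eta|u_i|^2\to0$. So a subsequence converges weakly in $H^k$ and strongly in $L^2$. The limit $u_\infty$ lies in $H_0^k(\Omega_1)$, has $L^2$ norm one, and satisfies $Q_{W_1}(u_\infty)\leq0$. But $Q_{W_1}(u_\infty)\geq\ep$ because $Q_W\succeq0$ in $\Omega_1$, a contradiction.

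Finally, replace $V(x)$ by $R^{2k}V(R(x-x_0))$ with $x_0\in\Omega$ and $R$ large. This moves $\Omega_1$ inside $\Omega$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds, in {\it Methods of Functional Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.

\bibitem{Al} W. Allegretto, On the equivalence of two types of oscillation for elliptic operators, {\it Pacific J. Math.} 55 (1974), 319--328.

\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, {\it Comm. Math. Phys.} 81 (1981), 89--96.

\bibitem{BOP} S. Buccheri, L. Orsina and A. C. Ponce, An Agmon--Allegretto--Piepenbrink principle for Schr\"odinger operators, arXiv:2111.05913.

\bibitem{CBFG} A. Chernyavsky, J. J. Bramburger, G. Fantuzzi and D. Goluskin, Convex relaxations of integral variational problems: pointwise dual relaxation and sum-of-squares optimization, arXiv:2110.03079.

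\bibitem{CR} R. R. Coifman and R. Rochberg, Another characterization of BMO, {\it Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{Co} W. A. Coppel, {\it Disconjugacy}, Lecture Notes in Math. 220, Springer, 1971.

\bibitem{FT} G. Fantuzzi and I. Tobasco, Sharpness and non-sharpness of occupation measure bounds for integral variational problems, arXiv:2207.13570.

\bibitem{FP} C. Fefferman and D. H. Phong, On positivity of pseudo-differential operators, {\it Proc. Nat. Acad. Sci. USA} 75 (1978), 4673--4674.

\bibitem{GL} F. Gesztesy and L. Littlejohn, Factorizations and Hardy--Rellich-type inequalities, arXiv:1701.08929.

\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, {\it Potential Anal.} 5 (1996), 403--415.

\bibitem{HY} X. Huang and D. Ye, Higher order Hardy--Rellich identities, arXiv:2409.12571.

\bibitem{JMV} B. J. Jaye, V. G. Maz'ya and I. E. Verbitsky, Existence and regularity of positive solutions to elliptic equations of Schr\"odinger type, arXiv:1103.0698.

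\bibitem{Ka} S. Kaj\'ant\'o, Rellich inequalities via Riccati pairs on model space forms, arXiv:2307.10906.

\bibitem{KR} M. Korda and R. Rios-Zertuche, The gap between a variational problem and its occupation measure relaxation, preprint, 2022.

\bibitem{Le} A. K. Lerner, A simple proof of the $A_2$ conjecture, {\it Int. Math. Res. Not.} (2013), 3159--3170.

\bibitem{LP} M. Lucia and S. Prashanth, Criticality theory for Schr\"odinger operators with singular potential, arXiv:1805.01131.

\bibitem{Mu} M. Murata, Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$, {\it Duke Math. J.} 53 (1986), 869--943.

\bibitem{Pi} J. Piepenbrink, Nonoscillatory elliptic equations, {\it J. Differential Equations} 15 (1974), 541--550.

\bibitem{PT} Y. Pinchover and K. Tintarev, A ground state alternative for singular Schr\"odinger operators, {\it J. Funct. Anal.} 230 (2006), 65--77.

\bibitem{RS} B. Rosenzweig and J. Stanfill, An elementary approach to integral inequalities involving higher order derivatives, arXiv:2509.14513.

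\bibitem{Uh} A. Uhlmann, Parallel transport and ``quantum holonomy'' along density operators, {\it Rep. Math. Phys.} 24 (1986), 229--240.

\end{thebibliography}

\end{document}
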